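\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
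\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tens}{\operatorname{tens}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Associated varieties and $\fsl(\infty)$-modules]{Associated varieties and the $\fsl(\infty)$-module structure of the Grothendieck group of category $\cO$ for $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoyt, Penkov and Serganova showed that the complexified reduced Grothendieck group of the integral category $\cO$ for $\gl(m|n)$ is an injective object in a category $\mathbb T_{\fg,\fk}$ of $\fsl(\infty)$-modules. They conjectured that its socle filtration and its tensor filtration are given by rank conditions on associated varieties. We prove both conjectures as special cases of a more general result. For every parabolic category $\cO$, including the category of finite-dimensional modules, and every $GL(m)\times GL(n)$-stable subset $Y$ of the self-commuting cone, we determine which elements of the integral reduced Grothendieck group are classes of modules with associated variety in $Y$. The answer is an explicit sum of intersections of terms of the two filtrations. We also prove the conjecture of the same authors that $\mathbb T_{\fg,\fk}$ is Koszul, and compute all extension groups between its simple objects.
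\end{abstract}

\maketitle

\section{Introduction}

On the level of Grothendieck groups, the translation functors of $\gl(m|n)$ satisfy the relations of $\fg=\fsl(\infty)$. Since Brundan's work \cite{B}, this action has been a basic tool in the character theory of the integral category $\cO$, mostly through the submodule $\bV^{\otimes m}\otimes\bV_*^{\otimes n}$ spanned by Verma modules. The whole complexified reduced Grothendieck group $\bK$ is larger, and it was described by Hoyt, Penkov and Serganova \cite{HPS}. They introduced categories $\mathbb T_{\fg,\fk}$ of integrable $\fg$-modules, proved that $\bK$ is injective in one of them, and computed the layers of its socle filtration $\soc^\bullet\bK$. They also defined a second canonical filtration, the tensor filtration $\tens^\bullet\bK$.

A geometric invariant of a $\gl(m|n)$-module $M$ is its associated variety $X_M$, due to Duflo and Serganova \cite{DS}. It is a subset of the cone $X$ of odd matrices of square zero. Conjecture 45 of \cite{HPS} asserts that the two filtrations of $\bK$ can be read from it. Namely, $\soc^k\bK$ should be spanned by the modules for which $X_M$ consists of elements of rank at most $k$, and $\tens^k\bK$ by the modules for which $X_M\cap\gl(m|n)_{-1}$ has this property. (We number both filtrations from $0$, so that $\soc^0$ is the socle. The conjecture is printed with the superscript $k+1$, which corresponds to numbering from $1$.)

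One inclusion in the first assertion is \cite[Proposition 46]{HPS}. Equality for $k=0$ follows from the theorem of Coulembier and Serganova \cite{CS} that a module in $\cO$ has trivial associated variety exactly when it has finite projective dimension. For finite-dimensional modules, the tensor filtration was identified in \cite[Proposition 42]{HPS}, on the basis of \cite{HR}, with the filtration by kernels of the maps induced by the Duflo--Serganova functor; see also the survey \cite{GHSS}. We are not aware of an earlier proof of either assertion in general. Our aim is to prove both, and to answer the same question for an arbitrary condition on ranks.

In Section~\ref{sec:inj} we realize the injective objects of $\mathbb T_{\fg,\fk}$ as explicit spaces of infinite tensors. A first application is Theorem~\ref{thm:ext}, which computes all extension groups between simple objects. It proves Conjecture 16 of \cite{HPS}, and with it the Koszulity of $\mathbb T_{\fg,\fk}$. Previously the case $\fk=\fg$ was known from \cite{DPS}, and the case of $\Ext^1$ from \cite{HPS}.

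Section~\ref{sec:super} contains the main result, Theorem~\ref{thm:main}. The orbits of $G=GL(m)\times GL(n)$ in $X$ are labelled by the ranks of the two off-diagonal blocks $x^+,x^-$ of a matrix $x$. Let $Y\subset X$ be $G$-stable. We show that an element of the reduced Grothendieck group is the class of a module $M$ with $X_M\subset Y$ if and only if it lies in
$$\sum_{(c,s)}\soc^s\bK\cap\tens^c\bK .$$
The sum is over the pairs $(c,s)$ for which $Y$ contains the closures of $c+1$ orbits of rank $s$ with consecutive values of $\rk x^+$. This holds over $\Z$ and in every parabolic category $\cO$. Both parts of Conjecture 45 follow, see Corollary~\ref{cor:conj}. The associated variety of a finite-dimensional module is always $G$-stable, so for such modules the hypothesis on $Y$ is no restriction. In $\cO$ it need only be stable under a Borel subgroup of $G$, and we do not treat subsets $Y$ which are not $G$-stable.

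The modules are constructed by parabolic induction and Zuckerman functors. Their classes are analogues of the Euler characters used for finite-dimensional modules, for instance in \cite{GH}. The obstructions come from restriction to $\gl(1|1)^{\oplus s}$ and the correspondence of \cite{BGG} between modules over exterior and symmetric algebras. The same subalgebras underlie the classification of thick tensor ideals of finite-dimensional modules in \cite{BKN}.

\section{Injective objects in the categories $\mathbb T_{\fg,\fk}$}\label{sec:inj}

\subsection{Preliminaries}

Let $\bV$ and $\bV_*$ have dual bases $v_a$ and $v_a^*$, $a\in\Z$. Put $E_{ab}=v_a\otimes v_b^*$, and let $\fg=\fsl(\infty)$ be the Lie algebra generated by $e_a=E_{a,a+1}$ and $f_a=E_{a+1,a}$. For $Z\subset\Z$ we write $\fsl(Z)$ for the subalgebra generated by the $E_{ab}$ with distinct $a,b\in Z$. The integrable $\fg$-modules $\bM$ such that $\bM$ and $\bM^*$ are integrable of finite Loewy length form an abelian category $\widetilde{Tens}_\fg$, closed under submodules and algebraic duals \cite{PS}.

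Fix a partition $\Z=Z_1\sqcup\dots\sqcup Z_r$ into infinite sets, and let $\fk=\bigoplus_\kappa\fsl(Z_\kappa)$. The category $\mathbb T_{\fg,\fk}$ consists of the finite-length objects of $\widetilde{Tens}_\fg$ in which every vector is annihilated by $\bigoplus_\kappa\fsl(Z_\kappa\setminus A)$ for some finite set $A$. Its simple objects $\bV^{\lambda,\mu}$ are labelled by pairs of partitions, and $\bI^{\lambda,\mu}$ denotes an injective hull of $\bV^{\lambda,\mu}$. For $r=1$ one has $\bI^{\lambda,\mu}=\mathbb S_\lambda(\bV)\otimes\mathbb S_\mu(\bV_*)$, where $\mathbb S_\lambda$ is the Schur functor.

The socle filtration starts with $\soc^{-1}\bM=0$ and $\soc^0\bM=\soc\bM$. Let $\tens^0\bM$ be the submodule of vectors annihilated by $\fsl(\Z\setminus A)$ for some finite $A$. The \emph{tensor filtration} is defined by $\tens^{c}\bM/\tens^{c-1}\bM=\tens^0(\bM/\tens^{c-1}\bM)$.

Put $\bT_{m|n}=\bV^{\otimes m}\otimes\bV_*^{\otimes n}$ and $\bP_{m|n}=\soc\bT_{m|n}$. As a module over $\fg$ and $S_m\times S_n$, the latter is $\bigoplus\bV^{\lambda,\mu}\otimes S^\lambda\otimes S^\mu$, where $S^\lambda$ and $S^\mu$ run over the simple modules for $S_m$ and $S_n$. Let $d_\lambda=\dim S^\lambda$, let $N^\lambda_{\gamma_1,\dots,\gamma_k}$ be the iterated Littlewood--Richardson coefficients, and let $\gamma^\perp$ be the partition conjugate to $\gamma$. We use the following results.

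\begin{enumerate}
\item[(A)] \cite{PStyr} The submodule $\soc^k\bT_{m|n}$ is the common kernel of all contractions in $k+1$ disjoint pairs of factors $\bV$, $\bV_*$.
\item[(B)] \cite[Theorem 20]{HPS} The multiplicity of $\bV^{\lambda',\mu'}$ in $\soc^k\bI^{\lambda,\mu}/\soc^{k-1}\bI^{\lambda,\mu}$ is
$$\sum_{|\gamma_1|+\dots+|\gamma_r|=k}N^\lambda_{\gamma_1,\dots,\gamma_r,\lambda'}N^\mu_{\gamma_1,\dots,\gamma_r,\mu'}.$$
\item[(C)] \cite{DPS} The module $\bV^{\lambda,\mu}$ has a finite resolution $0\to\bV^{\lambda,\mu}\to\bJ^0\to\bJ^1\to\cdots$ in which $\bJ^k$ is the direct sum of the modules $\mathbb S_{\lambda'}(\bV)\otimes\mathbb S_{\mu'}(\bV_*)$ with multiplicities $\sum_{|\gamma|=k}N^\lambda_{\gamma,\lambda'}N^\mu_{\gamma^\perp,\mu'}$.
\end{enumerate}

\subsection{A model for the injective hull of $\bP_{m|n}$}

Let $\widehat\bT_{m|n}$ be the space of arbitrary formal linear combinations of the monomials in $\bT_{m|n}$. It is the algebraic dual of $\bT_{n|m}$, so it lies in $\widetilde{Tens}_\fg$. For $1\le\kappa\le r-1$ put
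$$\omega^\kappa=\sum_{a\in Z_\kappa}v_a\otimes v_a^*\in\widehat\bT_{1|1}.$$
This vector has weight zero and is $\fk$-invariant, and $\fg\cdot\omega^\kappa\subset\bT_{1|1}$. For $r=2$ it plays the role of the diagonal matrix in \cite[Example 41]{HPS}.

A \emph{matching} is a set $\sigma$ of pairs $e=(i,j)$ with $1\le i\le m$ and $1\le j\le n$, in which no $i$ and no $j$ occurs twice, and in which each pair has a colour $\kappa(e)\in\{1,\dots,r-1\}$. Let $\bT_\sigma\cong\bT_{m-|\sigma|\,|\,n-|\sigma|}$ be the product of the tensor factors not occupied by $\sigma$. For $t\in\bT_\sigma$, define $\omega_\sigma t\in\widehat\bT_{m|n}$ by inserting $\omega^{\kappa(e)}$ in the two positions of each $e\in\sigma$. Set
$$\bF^c=\sum_{|\sigma|\le c}\omega_\sigma\bT_\sigma,\qquad \bF=\bF_{m|n}=\bigcup_c\bF^c .$$
These spaces are stable under $S_m\times S_n$. For $x\in\fg$ we have
\begin{equation}\label{eq:action}
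x\cdot\omega_\sigma t=\omega_\sigma(xt)+\sum_{e\in\sigma}\omega_{\sigma\setminus e}\big((x\omega^{\kappa(e)})_e\otimes t\big),
\end{equation}
where the subscript $e$ indicates the positions.

\begin{lem}\label{lem:F}
\begin{enumerate}
\item Every $f\in\bF$ is uniquely of the form $\sum_\sigma\omega_\sigma t_\sigma$. If $f$ has integer coefficients, then so do all $t_\sigma$.
\item Each $\bF^c$ is a submodule, and $\bF^c/\bF^{c-1}\cong\bigoplus_{|\sigma|=c}\bT_\sigma$.
\item We have $\tens^c\bF=\bF^c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f=\sum_\tau\omega_\tau t_\tau$, let $A$ be the finite set of indices occurring in the $t_\tau$, and let $\sigma$ be of maximal size with $t_\sigma\ne0$. Choose distinct indices $a_e\in Z_{\kappa(e)}\setminus A$ for $e\in\sigma$. Consider a monomial with $v_{a_e}\otimes v^*_{a_e}$ in the positions $e\in\sigma$ and indices from $A$ elsewhere. It can occur in $\omega_\tau t_\tau$ only if $\tau\supset\sigma$, that is, only if $\tau=\sigma$. Thus the coefficients of $t_\sigma$ are among the coefficients of $f$, and (1) follows by induction. Statement (2) follows from (1) and (\ref{eq:action}).

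For (3), it suffices to show that when $|\sigma|>c$, the image of $f$ in $\bF/\bF^{c-1}$ does not lie in $\tens^0(\bF/\bF^{c-1})$. Let $\kappa$ be the colour of some pair of $\sigma$, and take any $a\in Z_\kappa\setminus A$ and $b\in Z_r\setminus A$. Then
$$E_{ab}f=-\sum_\tau\ \sum_{e\in\tau,\ \kappa(e)=\kappa}\omega_{\tau\setminus e}\big((v_a\otimes v_b^*)_e\otimes t_\tau\big).$$
There is no cancellation, because the positions of $a$ and $b$ determine $e$. Hence $E_{ab}f\notin\bF^{c-1}$.
\end{proof}

We call the image of $f\in\bF^c$ in $\bigoplus_{|\sigma|=c}\bT_\sigma$ its \emph{leading term} (in degree $c$).

\begin{prop}\label{prop:hull}
The module $\bF_{m|n}$ is an injective hull of $\bP_{m|n}$ in $\mathbb T_{\fg,\fk}$.
\end{prop}

\begin{proof}
The module $\bF$ has finite length by Lemma~\ref{lem:F}, and it lies in $\mathbb T_{\fg,\fk}$ because the $\omega^\kappa$ are $\fk$-invariant. Its socle lies in $\tens^0\bF=\bT_{m|n}$, and therefore equals $\bP_{m|n}$. So $\bF$ embeds in an injective hull of $\bP_{m|n}$, and it remains to compare multiplicities.

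Let $|\lambda'|=m-k$ and $|\mu'|=n-k$, and let $b_k(m,n)=\binom mk\binom nk k!$ be the number of uncoloured matchings of size $k$. We have $\sum_{|\gamma|=l}d_\gamma^2=l!$ and
$$\sum_{|\lambda|=m}d_\lambda N^\lambda_{\gamma_1,\dots,\gamma_r,\lambda'}=\frac{m!\,d_{\gamma_1}\cdots d_{\gamma_r}d_{\lambda'}}{|\gamma_1|!\cdots|\gamma_r|!\,(m-k)!}.$$
Hence (B) shows that $\bV^{\lambda',\mu'}$ has multiplicity $r^kb_k(m,n)d_{\lambda'}d_{\mu'}$ in the injective hull. The case $r=1$ of this formula gives the multiplicities in $\bT_{m|n}$. By Lemma~\ref{lem:F}(2), the multiplicity in $\bF$ is then
$$\sum_c(r-1)^cb_c(m,n)\,b_{k-c}(m-c,n-c)\,d_{\lambda'}d_{\mu'}=\sum_c\binom kc(r-1)^c\,b_k(m,n)\,d_{\lambda'}d_{\mu'},$$
which is the same number.
\end{proof}

The \emph{atypicality} of a weight $\nu=(\nu_a)_{a\in\Z}$ of $\bF_{m|n}$ is $m-\sum_a\max(\nu_a,0)$. If a monomial contains $v_a$ exactly $p_a$ times and $v_a^*$ exactly $q_a$ times, its atypicality is $\sum_a\min(p_a,q_a)$. The first part of the next lemma is the observation behind \cite[Proposition 46]{HPS}.

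\begin{lem}\label{lem:soc}
\begin{enumerate}
\item If $\bM$ is a direct summand of $\bT_{m|n}$ or of $\bF_{m|n}$, then $\soc^s\bM$ is generated by the weight spaces of atypicality at most $s$.
\item For $c\le s$, the leading terms of the elements of $\soc^s\bF\cap\bF^c$ form the submodule $\bigoplus_{|\sigma|=c}\soc^{s-c}\bT_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By (B), $\soc^s\bM$ is the unique submodule whose constituents $\bV^{\lambda,\mu}$ satisfy $|\lambda|\ge m-s$ while those of the quotient satisfy $|\lambda|<m-s$. This characterization, applied to $\bF$ and to the $\bT_\sigma$, gives (2). It also gives (1), since the least atypicality of a weight of $\bV^{\lambda,\mu}$ is $m-|\lambda|$.
\end{proof}

\subsection{Extensions between simple objects}

The next proof uses a Koszul complex of the kind used in \cite{SS} for $r=1$.

\begin{thm}\label{thm:ext}
For all $k\ge0$,
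$$\dim\Ext^k_{\mathbb T_{\fg,\fk}}(\bV^{\lambda',\mu'},\bV^{\lambda,\mu})=\sum_{|\gamma_1|+\dots+|\gamma_r|=k}N^\lambda_{\gamma_1,\dots,\gamma_r,\lambda'}N^\mu_{\gamma_1^\perp,\dots,\gamma_r^\perp,\mu'}.$$
In particular, this group vanishes unless $|\lambda|-|\lambda'|=|\mu|-|\mu'|=k$.
\end{thm}

\begin{proof}
For a matching $\tau$, let $\bF_\tau\cong\bF_{m-|\tau|\,|\,n-|\tau|}$ be the module built on the factors not occupied by $\tau$. For a coloured pair $e$ in these factors, define $\partial_e:\bF_\tau\to\bF_{\tau\cup e}$ by $\partial_e(\omega_\sigma t)=\omega_{\sigma\setminus e}t$ if $e\in\sigma$, and by $\partial_e(\omega_\sigma t)=0$ otherwise. This is a $\fg$-homomorphism by (\ref{eq:action}). Let $\C\tau$ be the vector space with basis $\tau$, and put
$$\bC^k=\bigoplus_{|\tau|=k}\bF_\tau\otimes\Lambda^k(\C\tau),\qquad d(f\otimes\eta)=\sum_e\partial_ef\otimes(e\wedge\eta).$$
Group the terms $\omega_\sigma t\otimes\eta$ according to the matching $\rho=\sigma\cup\tau$. As a complex of vector spaces, $\bC^\bullet$ then becomes the direct sum of the complexes $\bT_\rho\otimes\Lambda^\bullet(\C\rho)$, whose differential is multiplication by $\sum_{e\in\rho}e$. These are exact for $\rho\ne\emptyset$. By Proposition~\ref{prop:hull}, $\bC^\bullet$ is therefore an injective resolution of $\bT_{m|n}$, and it is equivariant for $S_m\times S_n$.

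The matchings with $k_\kappa$ pairs of colour $\kappa$, where $\sum_\kappa k_\kappa=k$, form one orbit. The stabilizer is $\prod_\kappa S_{k_\kappa}\times S_{m-k}\times S_{n-k}$, and each $S_{k_\kappa}$ acts on $\Lambda^k(\C\tau)$ by the sign character. Moreover,
$$\operatorname{Ind}_{S_l}^{S_l\times S_l}\sgn=\bigoplus_{|\gamma|=l}S^\gamma\otimes S^{\gamma^\perp},\qquad \bF_{m-k|n-k}=\bigoplus_{\lambda',\mu'}\bI^{\lambda',\mu'}\otimes S^{\lambda'}\otimes S^{\mu'}.$$
So the multiplicity space of $S^\lambda\otimes S^\mu$ in $\bC^\bullet$ is an injective resolution of $\mathbb S_\lambda(\bV)\otimes\mathbb S_\mu(\bV_*)$, whose $k$-th term contains $\bI^{\lambda',\mu'}$ with multiplicity
$$\sum_{|\gamma_1|+\dots+|\gamma_{r-1}|=k}N^\lambda_{\gamma_1,\dots,\gamma_{r-1},\lambda'}N^\mu_{\gamma_1^\perp,\dots,\gamma_{r-1}^\perp,\mu'}.$$
A given $\bI^{\lambda',\mu'}$ occurs in at most one degree. Hence this number is the dimension of $\Ext^k(\bV^{\lambda',\mu'},\mathbb S_\lambda(\bV)\otimes\mathbb S_\mu(\bV_*))$.

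Now (C) gives a spectral sequence $\Ext^j(\bV^{\lambda',\mu'},\bJ^i)\Rightarrow\Ext^{i+j}(\bV^{\lambda',\mu'},\bV^{\lambda,\mu})$. It is concentrated in total degree $|\lambda|-|\lambda'|$, so it degenerates. Adding up the dimensions gives the formula.
\end{proof}

The last assertion of the theorem is \cite[Conjecture 16]{HPS}. It implies that $\mathbb T_{\fg,\fk}$ is Koszul, see \cite[Remark 17]{HPS} and \cite[Section 2]{CP}.

\section{$\fsl(\infty)$-modules arising from associated varieties}\label{sec:super}

From now on $r=2$ and $Z_1=\Z_{\le0}$. Matchings have only one colour, and we write $\omega=\omega^1$.

\subsection{Parabolic categories $\cO$ and the main theorem}

Let $\fa=\gl(m|n)=\fa_{-1}\oplus\fa_0\oplus\fa_1$, with natural module $U$. Let $G=GL(m)\times GL(n)$ and $W=S_m\times S_n$. By $\cO$ we denote the category of $\Z_2$-graded $\fa$-modules with integral weights whose restriction to $\fa_0$ lies in the BGG category. Its reduced Grothendieck group $K$ is obtained by imposing $[\Pi M]=-[M]$, where $\Pi$ is the change of parity. Put $\bK=K\otimes\C$.

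A \emph{standard Levi subgroup} is a block-diagonal subgroup $L=\prod GL(m_\alpha)\times\prod GL(n_\beta)$ of $G$. Let $\fl$ be its Lie algebra and $W_L$ its Weyl group. The locally $\fl$-finite modules form a Serre subcategory $\cO^L\subset\cO$, with groups $K^L\subset K$ and $\bK^L\subset\bK$. For the diagonal torus we get $\cO$ itself, and for $L=G$ the category of finite-dimensional modules.

We recall the following facts.

\begin{enumerate}
\item[(D)] \cite{B,BLW} Translation functors make $\bK$ a $\fg$-module. Its weight spaces are spanned by the blocks, and the atypicality of a weight is the degree of atypicality of the block. Let $M(\lambda)$ be the Verma module with even highest weight vector, and let $\bar\lambda=\lambda+(m-1,\dots,0\,|\,0,\dots,1-n)$. Then
$$[M(\lambda)]\mapsto v_{\bar\lambda_1}\otimes\dots\otimes v_{\bar\lambda_m}\otimes v^*_{-\bar\lambda_{m+1}}\otimes\dots\otimes v^*_{-\bar\lambda_{m+n}}$$
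is a $\fg$-isomorphism from the span of the Verma modules onto $\bT_{m|n}$.
\item[(E)] \cite{CR,BLW} The operators $e_a^k/k!$ and $f_a^k/k!$ are induced by direct summands of the functors $\cdot\otimes(U^*)^{\otimes k}$ and $\cdot\otimes U^{\otimes k}$. We denote by $\cU_\Z$ the subring of the enveloping algebra $\cU(\fg)$ generated by these divided powers.
\item[(F)] \cite[Theorem 24]{HPS} The module $\bK$ is an injective hull of $\bP_{m|n}$ in $\mathbb T_{\fg,\fk}$.
\end{enumerate}

Let $X=\{x\in\fa_{\bar1}\mid[x,x]=0\}$. Write $x=x^++x^-$ with $x^\pm\in\fa_{\pm1}$, so that $\rk x=\rk x^++\rk x^-$. The $G$-orbits in $X$ are classified by the pairs $(\rk x^+,\rk x^-)$, which are subject only to $\rk x\le\min(m,n)$. For an $\fa$-module $M$ put
$$DS_xM=\ker(x|_M)/xM,\qquad X_M=\{x\in X\mid DS_xM\ne0\}.$$
We say that $M$ is \emph{$x$-acyclic} if $DS_xM=0$. If two terms of a short exact sequence are $x$-acyclic, then so is the third. Acyclicity also passes to direct summands, to increasing unions, and to tensor products with arbitrary modules. Finally, we need the following bound.

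\begin{enumerate}
\item[(G)] \cite{DS,CS} If $M$ lies in a block of $\cO$ of atypicality $s$, then $\rk x\le s$ for all $x\in X_M$.
\end{enumerate}

\emph{Throughout, $Y$ is a $G$-stable subset of $X$ containing $0$.} Set
$$K^L(Y)=\{[M]\mid M\in\cO^L,\ X_M\subset Y\},$$
and write $K(Y)$ when $L$ is the torus. The condition on $M$ is preserved by direct sums and by $\Pi$, so $K^L(Y)$ is a subgroup of $K^L$. By (E), it is stable under $\cU_\Z$. Let $\bK^L(Y)$ be its complex span.

\begin{defn}
For integers $c,p,q\ge0$ with $c+p+q\le\min(m,n)$, let
$$X_c^{p,q}=\{x\in X\mid\rk x^+\le c+p,\ \ \rk x^-\le c+q,\ \ \rk x\le c+p+q\}.$$
Let $\cE(Y)$ be the set of all pairs $(c,c+p+q)$ such that $X_c^{p,q}\subset Y$.
\end{defn}

Note that $X_c^{p,q}$ is the union of the closures of the $c+1$ orbits labelled by $(p+k,q+c-k)$, $0\le k\le c$.

\begin{thm}\label{thm:main}
Let $L$ be a standard Levi subgroup. An element of $K^L$ is the class of a module $M\in\cO^L$ with $X_M\subset Y$ if and only if it lies in
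$$\bN(Y):=\sum_{(c,s)\in\cE(Y)}\soc^s\bK\cap\tens^c\bK .$$
Furthermore,
$$\bK^L(Y)=\sum_{(c,s)\in\cE(Y)}\soc^s\bK^L\cap\tens^c\bK^L .$$
\end{thm}

The proof is completed in Section~\ref{sec:meaning}.

\subsection{Supercharacters and parabolic induction}

Put $z_i=e^{\varepsilon_i}$ and $w_j=e^{\delta_j}$, and let
$$\Delta=\prod_{i<i'}(z_i-z_{i'})\prod_{j<j'}(w_{j'}^{-1}-w_j^{-1}),\qquad\Theta=\prod_{i,j}(1-w_j/z_i).$$
A module $M\in\cO$ has finite length over $\fa_0$. Hence the product of its supercharacter $\sch M$ with $\Delta$ is a Laurent polynomial with integer coefficients. Define
$$\chi(M)=\Theta^{-1}\Delta\sch M .$$
We expand $\Theta^{-1}$ in powers of the $w_j/z_i$, and we identify $z_i^a$ and $w_j^{-a}$ with $v_a$ and $v_a^*$ in the corresponding tensor factors. This gives an injective linear map $\chi:\bK\to\widehat\bT_{m|n}$. The vector $\omega$, placed in the positions $(i,j)$, becomes
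$$\omega_{ij}=(1-w_j/z_i)^{-1},$$
and $W$ acts by permuting the variables. We call $f$ \emph{$W_L$-antiinvariant} if $\pi f=\sgn(\pi)f$ for all $\pi\in W_L$. If $M\in\cO^L$, then $\sch M$ is $W_L$-invariant, and so $\chi(M)$ is $W_L$-antiinvariant.

\begin{lem}\label{lem:chi}
The map $\chi$ is a homomorphism of $\fg$-modules.
\end{lem}

\begin{proof}
We have $\chi(M(\lambda))=e^{\bar\lambda}$. By (D), $\chi$ is a homomorphism on the span of the Verma modules. Let $\bK_{\le N}$ be spanned by the modules whose weights have total degree at most $N$ in the $z_i$. Suppose that a simple module has a highest weight of degree $N$. It is a quotient of a module induced from a simple $(\fa_0\oplus\fa_1)$-module. The class of this induced module is a finite combination of classes of Verma modules, and the class of the kernel lies in $\bK_{\le N-1}$. Consequently, for every $N$, the space $\bK$ is the sum of $\bK_{\le N}$ and the span of the Verma modules.

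The operators $e_a$ and $f_a$ raise the degree by at most one, both on $\bK$ and on $\widehat\bT_{m|n}$. The series in $\chi(\bK_{\le N})$ have degree at most $N+\binom m2$. Thus, for $f\in\bK$, the difference $\chi(e_af)-e_a\chi(f)$ has degree below any given bound, and so it vanishes. The same applies to $f_a$.
\end{proof}

From now on we identify $\bK$ with its image under $\chi$.

\begin{lem}\label{lem:ind}
Let $m=m'+m''$ and $n=n'+n''$. Let $N'\in\cO^{L'}$ and $N''\in\cO^{L''}$ be modules over $\gl(m'|n')$ and $\gl(m''|n'')$, respectively. Then there is an $\fa$-module $N'\circ N''\in\cO^{L'\times L''}$ with the following properties.
\begin{enumerate}
\item We have $\chi(N'\circ N'')=\chi(N')\chi(N'')$, where $\chi(N')$ is written in the first $m'$ variables $z_i$ and the first $n'$ variables $w_j$, and $\chi(N'')$ in the remaining ones.
\item If $X_{N''}\subset\{0\}$, then $\rk x^+\le m'$ and $\rk x^-\le n'$ for all $x\in X_{N'\circ N''}$.
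\end{enumerate}
\end{lem}

\begin{proof}
Let $U'\subset U$ be spanned by the first $m'$ even and the first $n'$ odd basis vectors, and let $\fp\subset\fa$ be its stabilizer. Then $\fp$ contains the standard Borel subalgebra of $\fa_0$, and $M=\cU(\fa)\otimes_{\cU(\fp)}(N'\boxtimes N'')$ lies in $\cO^{L'\times L''}$. Let the indices range over $i\le m'<i'$ and $j\le n'<j'$. By the PBW theorem,
$$\sch M=\sch N'\,\sch N''\ \frac{\prod_{i,j'}(1-w_{j'}/z_i)\prod_{j,i'}(1-z_{i'}/w_j)}{\prod_{i,i'}(1-z_{i'}/z_i)\prod_{j,j'}(1-w_{j'}/w_j)}.$$
Therefore
$$\chi(M)=\pm\Big(\frac{\prod z_i}{\prod w_j}\Big)^{m''}\Big(\frac{\prod z_{i'}}{\prod w_{j'}}\Big)^{n'}\chi(N')\chi(N'').$$
The two fractions are supercharacters of one-dimensional modules. So we obtain (1) if we first twist $N'$ and $N''$ by suitable one-dimensional modules. This does not change their associated varieties.

Let $x\in X$. If $x\notin\fp$, choose a PBW basis which starts with $x$. It shows that $M$ is free over $\C[x]/(x^2)$, hence $x$-acyclic. If $x\in\fp$, let $x''$ be the operator which it induces on $U/U'$. The PBW filtration of $M$ is $\fp$-stable, with quotients $S^k(\fa/\fp)\otimes(N'\boxtimes N'')$. If $x''\neq0$, then $N''$ is $x''$-acyclic. So all these quotients are $x$-acyclic, and so is $M$. Thus $x\in X_M$ forces $xU\subset U'$, which proves (2).
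\end{proof}

\subsection{Zuckerman functors and the symmetric group action}

Let $L'\subset L$ be standard Levi subgroups. On $W_{L'}$-antiinvariant elements we have the operator
$$\gamma_{L,L'}=\sum_{\pi\in W_L/W_{L'}}\sgn(\pi)\,\pi .$$
When $L=G$ and $L'$ is the torus, it is the Euler characteristic of the derived Zuckerman functor \cite[Proposition 27]{HPS}. We need to know that it is compatible with associated varieties.

\begin{prop}\label{prop:zuck}
We have $\gamma_{L,L'}K^{L'}(Y)\subset K^L(Y)$.
\end{prop}

\begin{proof}
For $M\in\cO^{L'}$, let $\Gamma M\in\cO^L$ be the submodule of $\fl$-finite vectors. We use the standard complex for the derived functors of $\Gamma$, see \cite{DV,KV}. Regard $\C[L]\otimes M$ as the space of $M$-valued regular functions on $L$. Let $y\in\fl$ and $x\in X$ act by
$$(y\varphi)(g)=y\,\varphi(g)-\tfrac{d}{dt}\big|_{t=0}\varphi(e^{ty}g),\qquad(x\varphi)(g)=(\operatorname{Ad}(g)x)\,\varphi(g).$$
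These operators commute. Hence $x$ acts on the relative cochain complex
$$C^i(M)=\Hom_{\fl'}\big(\Lambda^i(\fl/\fl'),\C[L]\otimes M\big),$$
which is an exact functor of $M$. Denote its cohomology by $H^i(M)$. The space $H^0(M)$ consists of the functions $g\mapsto gv$ with $v\in\Gamma M$. It is thus identified with $\Gamma M$, compatibly with the action of $x$. By the Peter--Weyl theorem,
$$H^i(M)=\bigoplus_VV\otimes H^i(\fl,\fl';V^*\otimes M),$$
where $V$ runs over the simple $L$-modules. Call $M$ \emph{good} if $H^i(M)=0$ for $i>0$. We proceed in three steps.

First, we show that $K^{L'}(Y)$ is generated by the classes of good modules $M$ with $X_M\subset Y$. Every module in the integral BGG category of $\fa_0$ is a quotient of the tensor product of a finite-dimensional module with the Verma module of highest weight zero \cite{BG}. If the module is locally $\fl'$-finite, the surjection factors through the tensor product with the parabolic Verma module. By duality, every $M\in\cO^{L'}$ embeds over $\fa_0$ into $E\otimes\nabla$. Here $E$ is finite dimensional, and $\nabla$ is the contragredient dual of the parabolic Verma module for $\fl'$ with highest weight zero. So $M$ embeds into
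$$I=\Hom_{\cU(\fa_0)}(\cU(\fa),E\otimes\nabla)\in\cO^{L'},$$
and $X_I\subset\{0\}$ by the PBW theorem. Over $\fl$, the module $I$ is a direct sum of tensor products of finite-dimensional modules with $\nabla_\fl$, the analogue of $\nabla$ for $\fl$. Let $\fl'\oplus\mathfrak u$ be the lower triangular parabolic subalgebra of $\fl$ with Levi part $\fl'$. By Shapiro's lemma,
$$H^i(\fl,\fl';V^*\otimes\nabla_\fl)=H^i(\mathfrak u,V^*)^{\fl'}.$$
This vanishes for $i>0$ by Kostant's theorem, so $I$ is good. If $X_M\subset Y$, then $X_{I/M}\subset Y$. Moreover, $[M]=[I]-[I/M]$ and $H^i(I/M)\cong H^{i+1}(M)$ for $i>0$. As $H^i=0$ for $i>\dim\fl/\fl'$, the claim follows by iteration.

Second, let $M$ be good with $X_M\subset Y$, and let $x\in X\setminus Y$. Then $M$ is $\operatorname{Ad}(g)x$-acyclic for every $g\in L$. By Lemma~\ref{lem:count} of the Appendix, $\C[L]\otimes M$ is $x$-acyclic. So is $C^i(M)$, because it is an $x$-stable direct summand of $\Lambda^i(\fl/\fl')^*\otimes\C[L]\otimes M$. The finite exact sequence $0\to\Gamma M\to C^0(M)\to C^1(M)\to\cdots$ now shows that $\Gamma M$ is $x$-acyclic. Thus $X_{\Gamma M}\subset Y$.

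Third, we compute the class of $\Gamma M$ for good $M$. The supermultiplicity of $V$ in $\Gamma M$ is $\sum_i(-1)^i\operatorname{sdim}\Hom_{\fl'}(\Lambda^i(\fl/\fl')\otimes V,M)$. By the Weyl integration formula for $L'$, this is the constant term of
$$|W_{L'}|^{-1}\,\ch V^*\cdot\sch M\cdot\prod_{\alpha}(1-e^\alpha),$$
where $\alpha$ runs over all roots of $\fl$. Let $\Delta_L$ be the product of those factors of $\Delta$ which correspond to roots of $\fl$. The Weyl character formula for $V$ turns the last statement into
$$\Delta_L\sch\Gamma M=|W_{L'}|^{-1}\sum_{\pi\in W_L}\sgn(\pi)\,\pi(\Delta_L\sch M).$$
Since $\Delta/\Delta_L$ and $\Theta$ are $W_L$-invariant, we obtain $\chi(\Gamma M)=\gamma_{L,L'}\chi(M)$.
\end{proof}

The alternating sum in the next proof is the usual expression for a braiding, familiar from the Rickard complexes of \cite{CR}.

\begin{cor}\label{cor:swap}
Suppose that $\pi\in W$ permutes the blocks of $L$ and preserves the order within each block, so that $L''=\pi L\pi^{-1}$ is standard. Then $\pi K^L(Y)=K^{L''}(Y)$. In particular, $K(Y)$ is $W$-stable.
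\end{cor}

\begin{proof}
It suffices to prove one inclusion when $\pi$ interchanges two adjacent blocks, of sizes $a$ and $b$. Number their positions by $1,\dots,a+b$, and let $f\in K^L(Y)$. For an $a$-element set $A$ of these positions put $f_A=\sgn(\pi')\pi'f$, where $\pi'\in S_{a+b}$ is any permutation taking $\{1,\dots,a\}$ to $A$. For $0\le k\le\min(a,b)$ consider the following sequence of block structures:
$$(a,b),\quad(k,a-k,b),\quad(k,a+b-k),\quad(k,b-k,a),\quad(b,a).$$
When a block is split, we use the inclusion of categories. When two blocks are merged, we use Proposition~\ref{prop:zuck}. The first merge produces the sum of the $f_A$ with $A\supset\{1,\dots,k\}$. The second produces
$$\sum_A\binom{|A\cap\{1,\dots,b\}|}{k}f_A\in K^{L''}(Y).$$
In the alternating sum of these elements over $k$, only the set $A=\{b+1,\dots,a+b\}$ survives. This sum is therefore $\pm\pi f$.
\end{proof}

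\begin{cor}\label{cor:KF}
We have $\bK=\bF$, and $K$ is the set of elements of $\bF$ with integer coefficients. The submodule $\bK^L$ is the direct summand consisting of the $W_L$-antiinvariant elements.
\end{cor}

\begin{proof}
The trivial $\gl(1|1)$-module has class $\omega$, and Verma modules give all monomials. By Lemma~\ref{lem:ind} and Corollary~\ref{cor:swap} with $Y=X$, the group $K$ contains $\omega_\sigma t$ for every matching $\sigma$ and every monomial $t$. So $\bF\subset\bK$. The two modules have the same length, by (F) and Proposition~\ref{prop:hull}, and hence they coincide. The description of $K$ follows from Lemma~\ref{lem:F}(1). The last statement follows from Proposition~\ref{prop:zuck}, with $L'$ the torus and $Y=X$.
\end{proof}

\subsection{Modules with a prescribed leading term}

Call a monomial \emph{generic} if no index is repeated among its factors from $\bV$, and no index is repeated among its factors from $\bV_*$.

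\begin{prop}\label{prop:lower}
Let $(c,s)\in\cE(Y)$. Then every $W_L$-antiinvariant element of $\bigoplus_{|\sigma|=c}\soc^{s-c}\bT_\sigma$ with integer coefficients is the leading term of an element of $K^L(Y)\cap\soc^s\bK\cap\bF^c$.
\end{prop}

\begin{proof}
We may treat one $W_L$-orbit of matchings at a time. For a block $\alpha$ of $L$ in $GL(m)$ and a block $\beta$ in $GL(n)$, let $c_{\alpha\beta}$ be the number of pairs joining $\alpha$ to $\beta$. Choose $\sigma$ in the orbit so that, for all $\alpha$ and $\beta$, these pairs occupy an interval $I_{\alpha\beta}$ of positions in $\alpha$ and an interval $J_{\alpha\beta}$ in $\beta$.

The stabilizer of $\sigma$ in $W_L$ is the product of two groups. One is the group $\prod S_{c_{\alpha\beta}}$ permuting the pairs; it consists of even elements of $W$ and acts trivially on $\bT_\sigma$. The other is the subgroup $W_\sigma\subset W_L$ which fixes all matched positions. Thus an antiinvariant element supported on our orbit is determined by its $\sigma$-component. If it has integer coefficients, this component is an integer combination of the tensors $\gamma_\sigma t$, where $t$ is a monomial and $\gamma_\sigma=\sum_{\pi\in W_\sigma}\sgn(\pi)\pi$.

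The group $K^L(Y)\cap\soc^s\bK\cap\bF^c$ is stable under $\cU_\Z$, and taking leading terms commutes with $\cU_\Z$. By Lemma~\ref{lem:gen} of the Appendix, it therefore suffices to realize the $\sigma$-component $\gamma_\sigma t$, where $t\in\bT_\sigma$ is a generic monomial of atypicality $k\le s-c$.

Let $L_\sigma\subset L$ be the standard Levi subgroup whose blocks are the intervals $I_{\alpha\beta}$ and $J_{\alpha\beta}$ and the individual unmatched positions. Put
$$D=\prod_{\alpha,\beta}\det(\omega_{ij})_{i\in I_{\alpha\beta},\,j\in J_{\alpha\beta}}.$$
We claim that $Dt\in K^{L_\sigma}(Y)$.

Since $(c,s)\in\cE(Y)$ and $k\le s-c$, there are $p,q\ge0$ with $p+q=k$ and $X_c^{p,q}\subset Y$. Exactly $k$ indices $a$ occur in $t$ both as $v_a$ and as $v_a^*$. Select the factor $v_a$ for $p$ of these indices, and the factor $v_a^*$ for the other $q$. Write $t=t't''$, where $t'$ consists of the selected factors. Then $t''$ has atypicality zero. By Corollary~\ref{cor:swap}, in proving the claim we may permute the blocks of $L_\sigma$. So we may assume that the intervals $I_{\alpha\beta}$ and $J_{\alpha\beta}$ come first, in the same order on both sides, and that they are followed by the positions of $t'$.

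For $\gl(l|l)$, Cauchy's determinant formula reads
$$\det(\omega_{ij})=\pm\Big(\frac{z_1\cdots z_l}{w_1\cdots w_l}\Big)^{1-l}\frac{\Delta}{\Theta}.$$
Hence this determinant is the class of a one-dimensional module. Apply Lemma~\ref{lem:ind}(1) to these modules, with $l=c_{\alpha\beta}$, and to the Verma module of class $t'$. We obtain a $\gl(c+p|c+q)$-module $N'$ of class $Dt'$. Let $N''$ be the Verma module of class $t''$. It is typical, so $X_{N''}\subset\{0\}$ by (G).

Now $N'\circ N''\in\cO^{L_\sigma}$ has class $Dt$, and on its associated variety $\rk x^+\le c+p$ and $\rk x^-\le c+q$. The class $Dt$ is a weight vector of atypicality $c+k$. It is therefore also the class of the direct summand $M$ of $N'\circ N''$ in the corresponding block. By (G) we get $X_M\subset X_c^{p,q}\subset Y$, which proves the claim.

By Proposition~\ref{prop:zuck}, the element
$$f=\gamma_{L,L_\sigma}(Dt)=\pm\frac1{\prod c_{\alpha\beta}!}\sum_{\pi\in W_L}\sgn(\pi)\,\pi(\omega_\sigma t)$$
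lies in $K^L(Y)\cap\bF^c$. It is supported on the orbit of $\sigma$, and its $\sigma$-component is $\pm\gamma_\sigma t$. Its weight has atypicality $c+k\le s$, so $f\in\soc^s\bK$ by Lemma~\ref{lem:soc}(1).
\end{proof}

\subsection{Restriction to $\gl(1|1)^{\oplus s}$}

\begin{prop}\label{prop:upper}
Let $0\le c\le s\le\min(m,n)$ and $(c,s)\notin\cE(Y)$. Then the leading term of every $f\in K(Y)\cap\bF^c$ lies in $\bigoplus_{|\sigma|=c}\soc^{s-c-1}\bT_\sigma$.
\end{prop}

\begin{proof}
Write $f=\sum_\tau\omega_\tau t_\tau$. By (A), we must show that for $|\sigma|=c$ every contraction of $t_\sigma$ in $s-c$ disjoint pairs vanishes. (For $s=c$ this means $t_\sigma=0$.) Since $K(Y)$ is $W$-stable, we may assume that $\sigma=\{(k,k)\mid k\le c\}$ and that the contraction is taken in the pairs $(k,k)$, $c<k\le s$. Let $f=[M]$ with $X_M\subset Y$.

For $k\le s$ substitute $w_k=z_ky_k$, and put $u_k=1-y_k$. Order the variables $z_1,\dots,z_m,w_{s+1},\dots,w_n$ as written. Let $\mathcal M$ be the monoid generated by the quotients of a later variable by an earlier one. Let $R$ be the ring of formal series in these variables, with coefficients in $R_0=\C[y_1^{\pm1},\dots,y_s^{\pm1}]$, which are supported in finitely many translates of $\mathcal M$.

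For each positive even root $\alpha$, the monomial $e^{-\alpha}$ is the product of a monomial in $R_0$ and a nontrivial element of $\mathcal M$. Hence $\sch M\in R$, and each coefficient of $\sch M$ is the supercharacter of a finite-dimensional sum of weight spaces of $M$. Also, all factors of $\Delta$ and $\Theta$ other than $u_1,\dots,u_s$ are units of $R$. Thus $Q=u_1\cdots u_s\Delta/\Theta$ is a unit of $R$. The identity $\Delta\sch M=\Theta f$ of Laurent polynomials gives
\begin{equation}\label{eq:Q}
Q\sch M=\sum_{|\tau|\le c}\Big(\prod_{k\le s,\ (k,k)\notin\tau}u_k\Big)\Big(\prod_{(i,j)\in\tau\setminus\delta}\omega_{ij}\Big)t_\tau
\end{equation}
in $R$, where $\delta=\{(k,k)\mid k\le s\}$.

Reduce all coefficients modulo the ideal
$$J=(u_1,\dots,u_c,u_{c+1}^2,\dots,u_s^2)\subset R_0 .$$
Only the term $\tau=\sigma$ survives in (\ref{eq:Q}). Denote by a bar the specialization $y_1=\dots=y_s=1$. The product $u_{c+1}\cdots u_s$ annihilates every $u_k$ modulo $J$, so
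\begin{equation}\label{eq:jet}
\sch M\equiv u_{c+1}\cdots u_s\,\bar Q^{-1}\,\bar t_\sigma\pmod J .
\end{equation}
The unit $\bar Q$ does not involve $z_1,\dots,z_s$. Indeed, for $k<l\le s$ and $i,j>s$, the factors which contain these variables combine as follows:
$$\frac{(z_k-z_l)(z_l^{-1}-z_k^{-1})}{(1-z_l/z_k)(1-z_k/z_l)}=-1,\qquad\frac{z_k-z_i}{1-z_k/z_i}=-z_i,\qquad\frac{w_j^{-1}-z_k^{-1}}{1-w_j/z_k}=w_j^{-1}.$$
The constant term of $\bar t_\sigma$ with respect to $z_1,\dots,z_s$ is exactly the contraction in question, and $u_{c+1}\cdots u_s\notin J$. By (\ref{eq:jet}), it thus suffices to prove that the coefficient in $\sch M$ of each monomial not involving $z_1,\dots,z_s$ belongs to $J$.

Such a coefficient is the supercharacter of the sum $N$ of the weight spaces $M^\mu$ with $\mu_k+\mu_{m+k}=0$ for $k\le s$ and with all other coordinates of $\mu$ fixed. Here $N$ is finite dimensional, and it is graded by $(\mu_{m+1},\dots,\mu_{m+s})\in\Z^s$. Let $x_k^\pm$ be the matrix units of weights $\pm(\varepsilon_k-\delta_k)$. As a module over $x_1^\pm,\dots,x_s^\pm$, the space $N$ is a direct summand of $M$. These operators anticommute on $N$, because $[x_k^+,x_k^-]$ acts on $M^\mu$ by $\mu_k+\mu_{m+k}$.

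The ideal $J$ contains all $u_k^2$ and all products of $s-c+1$ distinct $u_k$. Suppose that $\sch N\notin J$. Then Lemma~\ref{lem:bgg} of the Appendix gives a partition $\{1,\dots,s\}=A\sqcup B\sqcup C$ with $|C|=c$ and the following property. The set $X_M$ contains every sum $\sum_{k\in I}x_k^{\pm}$ in which the sign is $+$ on $I\cap A$, is $-$ on $I\cap B$, and is arbitrary on $I\cap C$. These sums meet every $G$-orbit in $X_c^{|A|,|B|}$. Hence $X_c^{|A|,|B|}\subset Y$, contrary to $(c,s)\notin\cE(Y)$.
\end{proof}

\subsection{The socle and tensor filtrations}\label{sec:meaning}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\bK=\bF$ and $\tens^c\bK=\bF^c$. For $0\le c\le\min(m,n)$, let $s_c$ be the largest $s$ with $(c,s)\in\cE(Y)$. If there is no such $s$, put $s_c=-\infty$ and $\soc^{-\infty}=0$. Since $X_{c-1}^{p+1,q}\subset X_c^{p,q}$, we have $s_0\ge s_1\ge\cdots$. Put
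$$\bG_c=\bigoplus_{|\sigma|=c}\soc^{s_c-c}\bT_\sigma .$$

The leading term of any $f\in K^L(Y)\cap\bF^c$ lies in $\bG_c$. This is trivial if $s_c=\min(m,n)$. Otherwise it is Proposition~\ref{prop:upper}, applied with $s=\max(s_c+1,c)$.

The leading term of any $f\in\bN(Y)\cap\bF^c$ also lies in $\bG_c$. To see this, write $f=\sum_{c'}f_{c'}$ with $f_{c'}\in\soc^{s_{c'}}\bK\cap\bF^{c'}$. Then $\sum_{c'\ge c}f_{c'}$ lies in $\soc^{s_c}\bK\cap\bF^c$ and has the same leading term as $f$, so Lemma~\ref{lem:soc}(2) applies.

Now let $f\in\bF^c$ belong to $K^L(Y)$ or to $K^L\cap\bN(Y)$. Its leading term is a $W_L$-antiinvariant element of $\bG_c$ with integer coefficients. By Proposition~\ref{prop:lower}, we can subtract an element of $K^L(Y)\cap\bN(Y)$ from $f$ so that the difference lies in $\bF^{c-1}$. Induction on $c$ gives $K^L(Y)=K^L\cap\bN(Y)$, which is the first assertion.

By (A), the antiinvariant part of $\bG_c$ is defined by linear equations with integer coefficients, so it is spanned by its integral points. The same induction therefore gives $\bK^L(Y)=\bK^L\cap\bN(Y)$. Applying the $\fg$-equivariant projection of $\bK$ onto the direct summand $\bK^L$, we obtain the second assertion.
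\end{proof}

When $L$ is the torus, the following corollary is \cite[Conjecture 45]{HPS}, in a form valid over $\Z$.

\begin{cor}\label{cor:conj}
Let $L$ be a standard Levi subgroup, let $k\ge0$, and let $f\in K^L$.
\begin{enumerate}
\item We have $f\in\soc^k\bK^L$ if and only if $f=[M]$ for some $M\in\cO^L$ such that $\rk x\le k$ for all $x\in X_M$.
\item We have $f\in\tens^k\bK^L$ if and only if $f=[M]$ for some $M\in\cO^L$ such that $\rk x\le k$ for all $x\in X_M\cap\fa_{-1}$.
\end{enumerate}
These classes span $\soc^k\bK^L$ and $\tens^k\bK^L$, respectively.
\end{cor}

\begin{proof}
If $Y=\{x\in X\mid\rk x\le k\}$, then $\cE(Y)$ consists of all pairs $c\le s\le\min(m,n)$ with $s\le k$. If $Y$ is the complement in $X$ of $\{x\in\fa_{-1}\mid\rk x>k\}$, then $X_c^{p,q}\subset Y$ exactly when $c+q\le k$. In this case $\cE(Y)$ consists of all pairs $c\le s\le\min(m,n)$ with $c\le k$.
\end{proof}

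\begin{cor}\label{cor:mult}
Let $|\lambda|=m-s$ and $|\mu|=n-s$. Let $\ell_s$ be the largest number of orbits of rank $s$, with consecutive values of $\rk x^+$, whose closures lie in $Y$.
\begin{enumerate}
\item The multiplicity of $\bV^{\lambda,\mu}$ in the complex span of $K(Y)$ is
$$d_\lambda d_\mu\binom ms\binom ns s!\sum_{c<\ell_s}\binom sc .$$
\item The multiplicity of $\bV^{\lambda,\mu}$ in $\bK^G(Y)$ is $\ell_s$ if $\lambda$ and $\mu$ have at most one column each, and is zero otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
For $c\le s$, the conditions $c<\ell_s$, $(c,s)\in\cE(Y)$ and $s\le s_c$ are equivalent. By the proof of Theorem~\ref{thm:main}, $\bK^L(Y)$ has a filtration whose quotients are the $W_L$-antiinvariant parts of the $\bG_c$. So (1) follows from the count in the proof of Proposition~\ref{prop:hull}. For $L=G$ these quotients are $\soc^{s_c-c}(\Lambda^{m-c}\bV\otimes\Lambda^{n-c}\bV_*)$, and (2) follows from (B) with $r=1$.
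\end{proof}

\begin{example}
Let $m=n=2$, and let $Y$ be the closure of the orbit with $\rk x^+=\rk x^-=1$. Then $\cE(Y)=\{(0,0),(0,1),(1,1),(0,2)\}$. The module $\bK^G$ has length $6$, and its submodules $\soc^1\bK^G$ and $\tens^0\bK^G$ have length $3$. The finite-dimensional modules with $X_M\subset Y$ span the sum of these two submodules. It has length $4$ and is a term of neither filtration.
\end{example}

\section{Appendix}

This section contains the three technical lemmas used above. The first rests on the familiar uncountability argument from the proof of Dixmier's version of Schur's lemma.

\begin{lem}\label{lem:count}
Let $A$ be a finitely generated commutative $\C$-algebra, let $M$ be a vector space of countable dimension, and let $d$ be an $A$-linear endomorphism of $A\otimes M$ with $d^2=0$. If $(A/\mathfrak m)\otimes M$ is acyclic for every maximal ideal $\mathfrak m$, then $A\otimes M$ is acyclic.
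\end{lem}

\begin{proof}
Suppose not, and let $\mathfrak q$ be maximal among the ideals for which $(A/\mathfrak q)\otimes M$ is not acyclic. The module $A/\mathfrak q$ has a finite filtration with quotients $A/\mathfrak q'$ for prime ideals $\mathfrak q'\supset\mathfrak q$. One of these quotients gives a complex which is not acyclic, so $\mathfrak q$ is prime. By hypothesis it is not a maximal ideal.

For $a\notin\mathfrak q$, consider the exact sequence $0\to A/\mathfrak q\xrightarrow{a}A/\mathfrak q\to A/(\mathfrak q,a)\to0$. It shows that $a$ acts bijectively on the cohomology of $(A/\mathfrak q)\otimes M$. This cohomology is thus a nonzero vector space over the fraction field of $A/\mathfrak q$. That field has uncountable dimension over $\C$, while the cohomology has countable dimension, a contradiction.
\end{proof}

In the next lemma, $\Z^s$-graded characters are written as Laurent polynomials in $y_1,\dots,y_s$, and $u_k=1-y_k$.

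\begin{lem}\label{lem:bgg}
Let $N$ be a finite-dimensional $\Z^s$-graded supermodule over the exterior algebra on odd generators $x_k^\pm$, $1\le k\le s$, where $x_k^\pm$ has character $y_k^{\mp1}$. Let $0\le c\le s$. Suppose that $\sch N$ does not lie in the ideal generated by the $u_k^2$ and the products of $s-c+1$ distinct $u_k$. Then there is a partition $\{1,\dots,s\}=A\sqcup B\sqcup C$ with $|C|=c$ such that $DS_xN\ne0$ for every sum $x=\sum_{k\in I}x_k^{\epsilon_k}$, $I\subset\{1,\dots,s\}$, with $\epsilon_k=+$ on $I\cap A$ and $\epsilon_k=-$ on $I\cap B$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the set of all $x$ in the span of the $x_k^\pm$ with $DS_xN\ne0$. It is closed, because it is defined by $2\rk(x|_N)<\dim N$. It is stable under scalars and under the torus $(\C^*)^s$ given by the grading.

Let $S=\C[\xi_1^\pm,\dots,\xi_s^\pm]$ be the polynomial ring in the $2s$ coordinates dual to the $x_k^\pm$. Grade it by $\Z^s$ so that the differential
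$$d=\sum_k(x_k^+\otimes\xi_k^++x_k^-\otimes\xi_k^-)$$
on $N\otimes S$ has degree zero. Its cohomology $H=H_{\bar0}\oplus H_{\bar1}$ is a finitely generated graded $S$-module. The support of $H$ lies in $\mathcal V$. Indeed, if $DS_xN=0$, choose $h$ with $xh+hx=1$ on $N$. Then $dh+hd$ commutes with $d$, induces zero on $H$, and becomes invertible after localization at $x$. So $H$ vanishes near $x$.

For a finitely generated graded $S$-module $E$, put $\theta(E)=\sum_i(-1)^i\ch\operatorname{Tor}_i^S(E,\C)$. This Laurent polynomial is additive in short exact sequences. Applying it to the kernels and images of $d$, we find
$$\sch N=\theta(H_{\bar0})-\theta(H_{\bar1}).$$
Each of $H_{\bar0}$ and $H_{\bar1}$ has a finite filtration by shifts of modules $S/\mathfrak q$, where $\mathfrak q$ is a homogeneous prime ideal whose zero set lies in $\mathcal V$. For some such $\mathfrak q$, the element $\theta(S/\mathfrak q)$ is not in the ideal of the statement.

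Compute $\operatorname{Tor}$ by the Koszul complex. Each coordinate $\xi_k^\pm\in\mathfrak q$ splits off a tensor factor with zero differential. It therefore contributes to $\theta(S/\mathfrak q)$ a factor $1-y_k^{\pm1}$, which is $u_k$ times a unit. It follows that the sets $A=\{k\mid\xi_k^-\in\mathfrak q\}$ and $B=\{k\mid\xi_k^+\in\mathfrak q\}$ are disjoint, and that $|A|+|B|\le s-c$. Let $C$ be their complement.

Since $\mathfrak q$ is prime, its zero set contains a point $\sum_k(a_k^+x_k^++a_k^-x_k^-)$ at which all coordinates outside $\mathfrak q$ are nonzero. Then $\mathcal V$ contains
$$\sum_k(t\,b_k\,a_k^+x_k^++t\,b_k^{-1}a_k^-x_k^-)\qquad\text{for all }t,b_1,\dots,b_s\in\C^*.$$
Given a sum $x$ as in the statement, take $b_k=(ta_k^+)^{-1}$ if $k\in I$ and $\epsilon_k=+$, take $b_k=ta_k^-$ if $k\in I$ and $\epsilon_k=-$, and take $b_k=1$ if $k\notin I$. Letting $t\to0$ gives $x\in\mathcal V$. Finally, if $|C|>c$, move $|C|-c$ elements from $C$ to $A$.
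\end{proof}

\begin{lem}\label{lem:gen}
Let $W'$ be a Young subgroup of $S_m\times S_n$, and let $\gamma'=\sum_{\pi\in W'}\sgn(\pi)\pi$. Let $\Lambda\subset\bT_{m|n}$ be the $\Z$-span of the tensors $\gamma't$, where $t$ runs over all monomials. Then $\Lambda\cap\soc^k\bT_{m|n}$ is generated over $\cU_\Z$ by the $\gamma't$ with $t$ generic of atypicality at most $k$.
\end{lem}

\begin{proof}
First we show that every monomial $t$ of atypicality at most $k$ lies in the $\cU_\Z$-span of the generic ones with this property. Suppose that $v_a$ occurs in $t$ at least twice. Replace one occurrence by $v_b$, where $b$ is a new index, and call the result $t'$. Then
$$t=E_{ab}t'+\sum t'',$$
where $t''$ runs over the monomials obtained from $t'$ by replacing one factor $v_a^*$ with $v_b^*$. The atypicalities of $t'$ and of the $t''$ do not exceed that of $t$. Each of these monomials contains more distinct basis vectors than $t$ does. A repeated factor $v_a^*$ is handled symmetrically, and the claim follows by induction.

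Hence the $\gamma't$ of the statement generate the same $\cU_\Z$-module $\Lambda'$ as all weight spaces of $\Lambda$ of atypicality at most $k$. By Lemma~\ref{lem:soc}(1), $\Lambda'$ spans $\C\Lambda\cap\soc^k\bT_{m|n}$ over $\C$. It remains to show that $\Lambda/\Lambda'$ is torsion free.

For a finite interval $A\subset\Z$, define $\Lambda'_A\subset\Lambda_A$ in the same way, using only indices from $A$ and the Kostant form of $\fsl(A)$. Then $\Lambda$ and $\Lambda'$ are the unions of the $\Lambda_A$ and of the $\Lambda'_A$. So it suffices to show that the dimension of $(\Lambda_A/\Lambda_A')\otimes\mathbb F$ is the same for all fields $\mathbb F$.

Let $\Omega$ be the set of weights $\nu\in\Z^A$ with $\sum_a\nu_a=m-n$ and $\sum_a\max(\nu_a,0)<m-k$. The space $(\Lambda_A/\Lambda_A')\otimes\mathbb F$ is the largest quotient of the $SL(A)$-module $\Lambda_A\otimes\mathbb F$ whose weights lie in $\Omega$. The module $\Lambda_A\otimes\mathbb F$ is a tensor product of exterior powers of the natural module and its dual, so it has a filtration by Weyl modules \cite[II.4.21]{J}. By convexity, $\Omega$ is saturated: together with a dominant weight it contains all weights of the corresponding Weyl module. The filtration can therefore be ordered so that the Weyl modules with highest weights outside $\Omega$ form a submodule \cite[II.4.16]{J}. A Weyl module is generated by its highest weight vector, so our quotient is filtered by the remaining Weyl modules. Their multiplicities and dimensions are determined by characters, and thus do not depend on $\mathbb F$.
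\end{proof}

\end{document}
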